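# When Are Joint Vertex Degrees Independent? A Sharp Criterion for Inhomogeneous Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degrees observed in a single network are routinely analysed as if they were independent. We determine when this is correct in total variation, for graphs with independent edges and for degrees truncated at arbitrary thresholds. The edge probabilities need no structure. We assume only that the degree variances are bounded below and that each edge probability is polylogarithmically small compared with the standard deviations of the degrees at its ends. The truncated degrees are asymptotically independent if and only if a weighted sum $\Delta$ of squared pairwise correlations tends to zero. For large degrees we find the distance from independence itself: it is $2\Phi(\sqrt\Delta/2)-1+o(1)$. Consequences include a necessary and sufficient condition for Poisson process approximation, and sharp thresholds for power-law graphs and for percolation on regular graphs. The proofs iterate a size-biased coupling along self-avoiding paths and measure the errors in Hellinger distance.

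## 1 Introduction

A log-log plot of degree counts, a fitted power-law exponent and a list of hubs are all computed from the degrees above some threshold in one graph. Their sampling error is usually assessed as for independent observations, although every edge contributes to two degrees. To justify this practice one has to know how far the threshold can be lowered before the dependence becomes visible.

We study this question in the model $\mathscr G(n,\{p_{uv}\})$ on $V=\{1,\dots,n\}$, in which the edge indicators $X_{uv}$ are independent with means $p_{uv}$. Let $D_v$ be the degree of $v$. Given thresholds $M_v\in\{0,\dots,n\}$, put
$$Y_v=D_v\mathbf 1(D_v\ge M_v),\qquad \pi_v=\mathbb P(D_v\ge M_v).$$
Thus $M_v=0$ records the degree exactly and $M_v=n$ hides it. Write $P$ for the law of $(Y_v,v\in V)$ and $Q$ for the product of its marginals.

Our starting point is the work of Lin and Reinert [13]. They constructed a size-biased coupling for this model and used the Stein–Chen method to compare the large degrees with a Poisson process. Their bound is at least $(\sum_v\pi_v)^2$, so it is small only when it is unlikely that any vertex reaches the threshold. Poisson approximations for degree counts and results on extreme degrees in inhomogeneous models are given in [16, 2, 3]. Independence is established for maxima in [9], and for a fixed number of degrees in rank-one models in [4]. Lunde and Lahiri [14] prove a functional central limit theorem for the degree distribution in graphon models.

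Results on the joint law of many degrees have come mainly from enumeration. In $\mathscr G(n,p)$ the whole degree sequence is described by the binomial models of McKay and Wormald [15], whose range was completed by Liebenau and Wormald [12]. Barvinok and Hartigan [1] and Isaev and McKay [8] allow edge odds of product form with comparable factors, in [8] on a host graph of linear minimum degree. These results do not cover general edge probabilities, and in particular they do not cover graphs with local geometry.

We give a criterion which requires no product form, density or expansion. Theorem 3.1 determines the Hellinger distance between $P$ and $Q$ up to constant factors, in terms of pairwise correlations. Theorem 3.4 gives an asymptotic formula for their total variation distance whenever the thresholds lie in the upper tails. Corollary 3.6 settles when the Poisson process approximation of [13] holds. As an example, in percolation on any $r$-regular graph with $r\ge(\log n)^{20}$ and mean degree $\gg\log n$, the top $m=o(n)$ degrees are asymptotically independent exactly when $m\log(n/m)=o(\sqrt{nr})$.

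The Stein–Chen bound pays for every change that the coupling makes to another degree. We instead compensate for such a change by applying the coupling again at the affected vertex, and we continue until the change is no longer observed. Recursions for ratios of degree probabilities are central to [12], where they are controlled uniformly; ours is controlled in Hellinger distance. The expansion over self-avoiding paths is in the spirit of Godsil [7] and Weitz [17], and the intermediate law $P^*$ of Section 4.3 is suggested by the cavity method.

Section 2 describes the coupling, Section 3 states the results, and Section 4 contains the proofs.

## 2 A Coupling for Consecutive Degrees

Consider a random set containing each element $x$ of a finite ground set independently with probability $r_x\in[0,1)$. Let $\nu_d$ be its law given that it has $d$ elements. The following is the one-step case of Construction 2.1 in [13], written in terms of an independent copy.

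**Construction 2.1.** Take independent sets $N\sim\nu_d$ and $N'\sim\nu_{d+1}$. Choose $z^*$ uniformly from $N'\setminus N$, and put $N^+=N\cup\{z^*\}$.

**Lemma 2.2.** *The pairs $(N^+,z^*)$ and $(N',z^*)$ have the same law. In particular $N^+\sim\nu_{d+1}$.*

We use the coupling in both directions, through
$$\alpha_z(N)=\mathbb P(z^*=z\mid N),\qquad \beta_z(N^+)=\mathbb P(z^*=z\mid N^+).$$

## 3 Approximations for Truncated Degrees

### 3.1 A Criterion for Independence

Put $w_{uv}=p_{uv}(1-p_{uv})$, with $w_{vv}=0$, and
$$\mu_v=\mathbb ED_v,\qquad \sigma_v^2=\sum_u w_{uv},\qquad Z_v=\frac{D_v-\mu_v}{\sigma_v},\qquad \rho_{uv}=\frac{w_{uv}}{\sigma_u\sigma_v}.$$
For $u\ne v$, $\rho_{uv}$ is the correlation of $D_u$ and $D_v$. Let
$$\zeta_v=\mathbb E[Z_v\mid Y_v],\qquad \eta_v=\mathbb E\zeta_v^2,$$
so that $\eta_v$ is the fraction of the variance of $D_v$ which survives truncation. Define
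$$\Delta=\sum_{u<v}\eta_u\eta_v\rho_{uv}^2,\qquad B=\big(\sqrt{\eta_u\eta_v}\,\rho_{uv}\big)_{u,v},\qquad \lambda=\|B\|_{\rm op}.$$
The matrix $(\rho_{uv})$ is similar to a stochastic matrix, so
$$\lambda\le\min\{\sqrt{2\Delta},\ \max_v\eta_v\}.\tag{3.1}$$

Throughout we assume that, for a fixed $\sigma_*>0$,
$$\sigma_v\ge\sigma_*\quad\text{and}\quad p_{uv}\le\sigma_v(\log n)^{-10}\qquad\text{for all }u\ne v.\tag{A}$$
This holds for any edge probabilities if all $\sigma_v\ge(\log n)^{10}$. It also holds in sparse graphs with $\sigma_v\ge\sigma_*$ and $\max p_{uv}\le\sigma_*(\log n)^{-10}$. Constants $c,C>0$ depend only on $\sigma_*$. For non-negative measures we write $H^2(R,R')=\sum_y(\sqrt{R(y)}-\sqrt{R'(y)})^2$; for probability measures, $H^2/2\le d_{TV}\le H$.

**Theorem 3.1.** *Under (A), for all thresholds,*
$$c\min(1,\Delta)-Cn^{-2}\le H^2(P,Q)\le C\Delta+Cn^{-2}.$$
*In particular $d_{TV}(P,Q)\to0$ if and only if $\Delta\to0$. Moreover $d_{TV}(P,Q)\to1$ if $\Delta\to\infty$.*

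**Remark 3.2.** The exact degrees of a vertex set $O$ are therefore asymptotically independent if and only if $\sum_{u,v\in O}\rho_{uv}^2\to0$. Also, any statistic of the truncated degrees, such as the whole log-log plot above the threshold, is within total variation distance $C\sqrt\Delta+C/n$ of its law for independent degrees. The lower bounds concern labelled degrees; a particular statistic can be closer to its independent version.

**Remark 3.3.** The exponent $10$ is not optimised, but it cannot be replaced by a number below $1/2$. Take $m$ disjoint pairs of exactly observed vertices, each pair joined with probability $m^{-2/3}$. Join each of these vertices with probability $1/2$ to each of $j=\lfloor\frac1{10}\log_2m\rfloor$ hidden vertices. Then $\max p_{uv}/\sigma_v=O((\log n)^{-1/2})$ and $\Delta\to0$. The pairs are independent. Both members of a pair have degree $j+1$ with probability at least $m^{-13/15}$ under $P$, and at most $m^{-4/3}$ under $Q$. Hence $d_{TV}(P,Q)\to1$.

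### 3.2 The Distance from Independence for Large Degrees

Let $\Phi$ be the standard normal distribution function.

**Theorem 3.4.** *Assume (A) and $\lambda\to0$; the latter holds whenever $\max_v\pi_v\to0$. Then*
$$d_{TV}(P,Q)=2\Phi\big(\sqrt\Delta/2\big)-1+o(1).$$

**Remark 3.5.** The condition on $\lambda$ cannot be omitted. The full degree sequence of $\mathscr G(n,1/2)$ has $\Delta\to1/2$, but its sum is even, so $d_{TV}(P,Q)\ge1/2$. We do not determine the limiting distance when $\Delta$ is bounded and $\lambda\not\to0$.

For a common threshold $M$, let $\Xi_M=\sum_v\mathbf 1(D_v\ge M)\delta_{(v,D_v)}$ be the point process of [13]. Let $\mathrm{Po}_M$ be the law of the Poisson process with the same intensity.

**Corollary 3.6.** *Under (A), with $b=\sum_v\pi_v^2$,*
$$1-e^{-b/4}\le d_{TV}(\mathcal L(\Xi_M),\mathrm{Po}_M)\le b+\frac{C\sqrt b}{\log n}+\frac Cn.$$

So the first of the two error terms in [13], which is $b$, alone decides whether the approximation holds.

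### 3.3 Regular Hosts and Power-law Graphs

**Corollary 3.7.** *Keep each edge of an $r$-regular graph on $V$ independently with probability $p\le1/2$, where $r\ge(\log n)^{20}$ and $rp/\log n\to\infty$. Take a common threshold, and suppose that the expected number $m$ of vertices reaching it satisfies $1\le m=o(n)$. Then*
$$d_{TV}(P,Q)=2\Phi\Big(\frac{m\log(n/m)}{\sqrt{2nr}}\Big)-1+o(1).$$

The answer is the same for a ring lattice, an expander and a disjoint union of cliques.

**Corollary 3.8.** *Fix $\tau>2$. Let $a_v=(n/v)^{1/(\tau-1)}$, $a=\sum_va_v$ and $p_{uv}=a_ua_v/(a+a_ua_v)$. For a common threshold $M$, $d_{TV}(P,Q)\to0$ if and only if $M\to\infty$.*

## 4 Proofs

We may assume that $n$ is large. Put $\ell=\log n$ and $k=\lceil20\ell\rceil$. A quantity is *negligible*, and is denoted by $\epsilon_n$, if it is uniformly $O(n^{-K})$ for every $K$.

Move each $p_{uv}$, $u\neq v$, to the nearest point of $[n^{-100},1-n^{-100}]$. Since
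$$\sigma_v^2(1-\eta_v)=\min_{a}\mathbb E[(D_v-a)^2;D_v<M_v],$$
this changes $\Delta$, $\lambda$ and the distances by $O(n^{-40})$. So we may assume that $w_{uv}\ge n^{-100}/2$ for $u\ne v$, that $\sigma_v\ge\sigma_*/2$, and that
$$p_{uv}\le2\ell^{-10}\sigma_v,\qquad w_{uv}/\sigma_v^2\le C\ell^{-10},\qquad \sum_u\rho_{uv}^2\le C\ell^{-10}.\tag{4.1}$$
Put $\bar\eta_v=\eta_v+n^{-10}$. Replacing $\eta$ by $\bar\eta$ changes $\Delta$ by $O(n^{-8})$.

We use the following known facts.

* **(F1)** On non-negative measures $H$ is a metric, and $H^2$ is homogeneous, jointly convex and non-increasing under maps.
* **(F2)** Let $R,R'$ be laws on a finite product space, with conditional laws $R_v,R'_v$ of coordinate $v$ given the earlier coordinates. Then $H^2(R,R')\le C\sum_v\mathbb E_RH^2(R_v,R'_v)$ with $C$ absolute ([6, Lemma D.2], following [10]).
* **(F3)** If the edges are independent and $F_v$ depends only on the edges at $v$, then $\operatorname{Var}\sum F_v\le2\sum\operatorname{Var}F_v$. Indeed, each non-constant Walsh function occurs in at most two of the $F_v$. Also $\mathbb Ee^{\sum F_v}\le\prod(\mathbb Ee^{2F_v})^{1/2}$ by Finner's inequality [5]. Hence Bernstein's inequality holds for $\sum F_v$, up to a constant in the exponent.
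* **(F4)** The laws $\nu_d$ are negatively associated [11]. In particular $\mathbb E\prod_xf_x(N_x)\le\prod_x\mathbb Ef_x(N_x)$ for non-negative $f_x$ which are all increasing or all decreasing. Here $N_x=\mathbf 1(x\in N)$.

**Proof of Lemma 2.2.** With $o_x=r_x/(1-r_x)$, the probability of a triple $(N,N',z)$ is proportional to $\prod_{x\in N}o_x\prod_{x\in N'}o_x/|N'\setminus N|$. The involution $(N,N',z)\mapsto(N'\setminus\{z\},N\cup\{z\},z)$ preserves this weight. ∎

### 4.1 Estimates at One Vertex

Fix $v$ and write $\sigma=\sigma_v$. Put
$$t=t(d)=\frac{d-\mu_v}{\sigma},\qquad \psi(d)=1+t_-^2,\qquad \Theta_v=1+\frac{3\ell^2}{\sigma_v},$$
where $t_\pm=\max(\pm t,0)$. An integer $d\ge0$ is *central* if $|t(d)|\le\ell^2$.

A family of independent indicators $I_x$, with means $r_x\in[0,1)$ and sum $S$, is *close to $v$* if
$$\max_x r_x+|\mathbb ES-\mu_v|\le C\ell^{-4}\sigma,\qquad|\operatorname{Var}S-\sigma^2|\le C\ell^{-4}\sigma^2.$$
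Removing one member preserves this property, with a larger constant. By (4.1), the edges at $v$ with at most $k$ of them removed form a family close to $v$. For any family close to $v$, Bernstein's inequality gives $\mathbb P(|t(S)|>h)\le Ce^{-ch}$. So $t(S)$ has bounded moments, and $\mathbb P(|t(S)|>\ell^2/2)$ is negligible.

Let $q(d)=\mathbb P(S=d)$, $\theta(d)=q(d-1)/q(d)$ and $\iota_x(d)=\mathbb P(I_x=1\mid S=d)$. Let $q_x,\theta_x$ refer to the family without $x$, and put
$$\hat s_x(d)=\frac{q_x(d-1)-q_x(d)}{q(d)}.$$

**Lemma 4.1.** *For a family close to $v$ and $d\ge0$ with $|t|\le2\ell^2$, we have $q(d),q(d+1)>0$ and*
$$\sigma(\theta(d)-1)=t+O(\ell^{-2}(1+|t|)),\qquad \sigma\hat s_x(d)=t+O(\ell^{-2}(1+|t|)),\tag{4.2}$$
$$\iota_x(d)\le2r_x\theta_x(d),\qquad \tfrac12(1-r_x)\le1-\iota_x(d)\le2(1-r_x),\tag{4.3}$$
$$\frac1{\theta(d+1)}\le C\psi(d),\qquad \sigma^2\theta(d+1)\le C\Big(1+\sum_x\iota_x(d)(1-\iota_x(d))\Big).\tag{4.4}$$

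**Proof.** On the support of $S$ put
$$a(d)=\sum_xr_x(1-\iota_x(d)),\qquad b(d)=\sum_x(1-r_x)\iota_x(d)=a(d)+d-\mathbb ES,$$
and let $a(-1)=a(0)$. Summing the identity $r_x\mathbb P(I_x=0,S=d-1)=(1-r_x)\mathbb P(I_x=1,S=d)$ over $x$ gives $\theta(d)=b(d)/a(d-1)$.

By Lemma 2.2 the increments $\iota_x(d)-\iota_x(d-1)$ are non-negative, and their sum over $x$ is $1$. Hence $0\le a(d-1)-a(d)\le\max r_x$. Since $\mathbb Ea(S)=\operatorname{Var}S$, it follows that
$$a(d)=\sigma^2(1+O(\ell^{-2}))\qquad\text{when }|t|\le3\ell^2.$$
The function $a$ vanishes at the top of the support, which therefore has $t>3\ell^2$. This proves positivity. The first part of (4.2) follows from
$$\theta(d)-1=\frac{d-\mathbb ES+O(\max r_x)}{a(d-1)}.$$

Apply that estimate to the family without $x$. It gives $q(d)/q_x(d)=1+r_x(\theta_x(d)-1)=1+O(\ell^{-2})$. The quantities $\iota_x(d)$, $1-\iota_x(d)$ and $\hat s_x(d)$ are respectively $r_x\theta_x(d)$, $1-r_x$ and $\theta_x(d)-1$, divided by this number. This proves (4.3) and the rest of (4.2).

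If $t\ge-\sigma/2$, then $b(d+1)\ge\sigma^2/3$. Otherwise $\sigma<2t_-\le4\ell^2$, so $\max r_x\le1/2$ and $b(d+1)\ge1/2\ge\sigma^2/(8t_-^2)$. This gives the first part of (4.4). The second follows from $b(d+1)\le b(d)+1$ and (4.3). ∎

To *pin* an edge is to condition on its indicator.

**Lemma 4.2.** *Pin at most $k$ edges at $v$, of which $j$ are present. Let $S=D_v-j$ and $A=\{D_v\ge M_v\}$. In this conditional model, every random variable $G$ satisfies*
$$\operatorname{Var}\mathbb E[G\mid Y_v]\le2\mathbb E[G^2;A]+4\mathbb P(A)\mathbb EG^2.\tag{4.5}$$
*Suppose that $|G|\le1+t(S)_++t(S)_-^3$ when $S$ is central, and that $|G|\le n^C$ always. Then the right side of (4.5) is at most $C\bar\eta_v\Theta_v^j$.*

*Without pinning, $c\pi_v\le\eta_v\le C\min(\sqrt{\pi_v},\ \ell^4\pi_v+\epsilon_n)$, and*
$$\eta_v\ge ce^{-Ch^2}\qquad\text{if }t(M_v)\le h\text{ and }0\le h\le\ell.\tag{4.6}$$

**Proof.** Inequality (4.5) is clear if $\mathbb P(A)>1/2$. Otherwise let $g=\mathbb E[G\mid A^c]$. Its left side is then at most $\mathbb E[(G-g)^2;A]$, and $g^2\le2\mathbb EG^2$. This proves (4.5), and taking $G=Z_v$ gives the upper bounds for $\eta_v$.

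Without pinning, $\mathbb E(Z_v)_+=\frac12\mathbb E|Z_v|\ge c$, because $\mathbb EZ_v^4\le C$. Chebyshev's association inequality gives
$$\eta_v\ge\mathbb E[(Z_v)_+^2;A]\ge c\pi_v.$$
Hence the increasing function $\chi(d)=(1+t_+^2)\mathbf 1(d\ge M_v)$ has mean at most $C\eta_v$ under the unpinned law of $D_v$. By monotonicity, $\mathbb E\chi(S)\le C\eta_v$ in the pinned model.

By (4.2), $q(d-j)\le\Theta_v^jq(d)$ for central $d$. So
$$\mathbb E\chi(S+j)\le\Theta_v^j\,\mathbb E\chi(S)+\epsilon_n\le C\bar\eta_v\Theta_v^j.$$
Association also gives $\mathbb E[t(S)_-^6;A]\le C\mathbb P(A)$. The right side of (4.5) is therefore at most $C\mathbb E\chi(S+j)+\epsilon_n$, as required.

For (4.6), put $i=\lceil(h+2)\sigma\rceil$. By (4.2), $q(d+i)\ge e^{-C(1+h)^2}q(d)$ when $|t(d)|\le2$. Summing over these $d$ gives $\pi_v\ge\frac34e^{-C(1+h)^2}$. ∎

Now fix an edge $uv$, with $p=p_{uv}$ and $w=w_{uv}$. Pin at most $k$ other edges at $v$, of which $j$ are present. Let $q^b$ be the law of $Y_v$ given $X_{uv}=b$, and let $\bar q=(1-p)q^0+pq^1$. On the support of $\bar q$ define
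$$s=\frac{q^1-q^0}{\bar q},\qquad \Lambda^1=\frac{q^1}{\bar q}=1+(1-p)s,\qquad\Lambda^0=\frac{q^0}{\bar q}=1-ps,\qquad J=\sum\bar q\,s^2.\tag{4.7}$$
We have $s(Y_v)=\mathbb E[\hat s_u(S)\mid Y_v]$, where $\hat s_u(S)$ is centred and $|\hat s_u|\le1/w$. So (4.2) and Lemma 4.2 give
$$J\le C\sigma_v^{-2}\min(1,\bar\eta_v\Theta_v^j),\qquad wJ\le1/2.\tag{4.8}$$
Since $q^0\le\bar q/(1-p)$ and $q^1\le\bar q/p$, we also have
$$\mathbb E_{q^0}\Lambda^1=\mathbb E_{q^1}\Lambda^0=1-wJ,\qquad\operatorname{Var}_{q^0}\Lambda^1\le(1-p)J,\qquad\operatorname{Var}_{q^1}\Lambda^0\le pJ.\tag{4.9}$$

**Lemma 4.3.** *Apply Construction 2.1, with $d$ central, to the neighbourhood of $v$ with at most $k$ vertices removed from the ground set. Let $z$ belong to the ground set, put $p=p_{vz}$, and let $\Gamma$ be a set of at most $k+1$ vertices. Then*
$$\mathbb E\alpha_z^2\le\frac{Cp^2(1-p)}{\sigma^4},\qquad\mathbb E\beta_z^2\le\frac{C\psi(d)p(1-p)^2}{\sigma^4},\tag{4.10}$$
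$$\mathbb E\Big[\mathbf 1(z^*=z)\prod_{y\in\Gamma\cap N}\Theta_y\Big]\le\frac{Cw_{vz}}{\sigma^2}.\tag{4.11}$$

**Proof.** Write $\theta=\theta_z(d+1)$ and $T=|N'\setminus N|$. By (4.3), $\mathbb P(z\in N')\le2p\theta$ and $\mathbb P(z\notin N)\le2(1-p)$.

Let $\mathbb E'$ denote expectation given $z\in N'\setminus N$. Under this condition $N$ and $N'\setminus\{z\}$ are independent, and each has the law $\nu_d$ of the family without $z$. Let $\iota_y$ be their inclusion probabilities and put $m=\sum_y\iota_y(1-\iota_y)$. Applying (F4) first to $N'$ and then to $N$ gives $\mathbb E'h^{T-1}\le e^{-(1-h)m}$ for $0\le h\le1$. Hence, by (4.4),
$$\mathbb E'T^{-2}\le2\int_0^1(1-h)\,\mathbb E'h^{T-1}dh\le\frac C{(1+m)^2}\le\frac C{\sigma^4\theta^2}.$$
Jensen's inequality and Lemma 2.2 give
$$\mathbb E\alpha_z^2\le\mathbb P(z\in N')^2\,\mathbb P(z\notin N)\,\mathbb E'T^{-2},\qquad\mathbb E\beta_z^2\le\mathbb P(z\in N')\,\mathbb P(z\notin N)^2\,\mathbb E'T^{-2}.$$
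As $1/\theta\le C\psi(d)$, this proves (4.10).

By (4.1)–(4.3), $\iota_y\le C\ell^2p_{vy}\le C\ell^{-8}\sigma_y$, while $\Theta_y^2-1\le C\ell^4/\sigma_y$. So (F4) gives
$$\mathbb E'\prod_{y\in\Gamma\cap N}\Theta_y^2\le(1+C\ell^{-4})^{k+1}\le2.$$
The left side of (4.11) equals $\mathbb P(z\in N'\setminus N)\,\mathbb E'[T^{-1}\prod_{y\in\Gamma\cap N}\Theta_y]$, and the Cauchy–Schwarz inequality finishes the proof. ∎

### 4.2 Iterating the Coupling

Let $O$ and $U$ be disjoint vertex sets, and let $\xi$ pin all edges meeting $U$. Write $\xi_y$ for the number of pinned edges present at $y$. Take $u\in U$ and $x\in O$ with $\xi_{ux}=0$.

Let $R^b$ be the law of $(Y_y,y\in O)$ under this pinning, with the edge $ux$ set to $b$. Let $\Lambda^b=\Lambda^b(Y_x)$ be as in (4.7), for the edge $ux$ at the vertex $x$. Define
$$\mathcal D(O,\xi,u,x)=H^2(\Lambda^1R^0,\Lambda^0R^1)\le2.$$
This measures how much the other observations reveal about $X_{ux}$ once $Y_x$ is known.

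For a set $N\subset V\setminus(U\cup\{x\})$, let $\xi^N$ extend $\xi$ to $U\cup\{x\}$ by making $N$ the set of neighbours of $x$ outside $U$.

**Proposition 4.4.** *If $|U|\le k$, then*
$$\mathcal D(O,\xi,u,x)\le C\bar\eta_x\Theta_x^{\xi_x}\Big\{\sum_{z\in O\setminus x}\frac{w_{xz}^2\bar\eta_z\Theta_z^{\xi_z}}{\sigma_x^4\sigma_z^2}+\max_d\mathbb E\big[\mathbf 1(z^*\in O)\,\mathcal D(O\setminus x,\xi^N,x,z^*)\big]\Big\}+\epsilon_n.$$
*The maximum is over $d$ central for $x$, and $(N,z^*)$ is given by Construction 2.1 for the unpinned edges at $x$.*

**Proof.** *Step 1: reduction to consecutive degrees.* Let $S$ be the number of unpinned edges present at $x$. Let $R_d$ be the law of $(Y_y,y\in O\setminus x)$ given $S=d$, which does not depend on $X_{ux}$. Let $m_i^b$ be the law of $S$ given $X_{ux}=b$ and $Y_x=i$. Then
$$\mathcal D=\sum_i\frac{q^0(i)q^1(i)}{\bar q(i)}\,H^2\Big(\sum_dm_i^0(d)R_d,\ \sum_dm_i^1(d)R_d\Big),$$
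the sum being over $i$ with $q^0(i)q^1(i)>0$.

We can couple $S^0\sim m_i^0$ and $S^1\sim m_i^1$ so that $S^0-S^1\in\{0,1\}$. This is immediate when $i$ determines $D_x$. For the truncated value, the two laws are those of $S$ given $S\le a$ and given $S\le a-1$, for some $a$. The distribution function $F$ of $S$ is log-concave, so
$$\frac{F(d-1)}{F(a-1)}\le \frac{F(d)}{F(a)}\le \frac{F(d)}{F(a-1)}\qquad(d\le a),$$
and the quantile coupling has the required property.

By convexity,
$$\mathcal D\le\sum_d\gamma(d)H^2(R_d,R_{d+1}),\qquad\gamma(d)=\sum_i\frac{q^0(i)q^1(i)}{\bar q(i)}\,\mathbb P_i(S^1=d,\ S^0=d+1).\tag{4.12}$$
Since $q^0q^1/\bar q\le\max(q^0,q^1)$, we have $\gamma(d)\le\mathbb P(S=d)+\mathbb P(S=d+1)$. So the non-central $d$ contribute a negligible amount.

Give $X_{ux}$ its original law. It is independent of $S$, and $\mathbb E[X_{ux}\mid Y_x]=p_{ux}+w_{ux}s(Y_x)$. Hence, for any function $g$,
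$$\sum_d\gamma(d)\big(g(d+1)-g(d)\big)=-w_{ux}^{-1}\,\mathbb E\operatorname{Cov}(X_{ux},g(S)\mid Y_x)=\mathbb E[s(Y_x)g(S)].$$
Choose $g$ with increments $\psi$ and $g(\lceil\mu_x\rceil)=0$. Then $|g|\le C\sigma_x(1+t_++t_-^3)$, and a shift of the argument by one changes only the constant. The Cauchy–Schwarz inequality, (4.8) and Lemma 4.2 yield
$$\sum_d\gamma(d)\psi(d)\le\big(J\operatorname{Var}\mathbb E[g(S)\mid Y_x]\big)^{1/2}\le C\bar\eta_x\Theta_x^{\xi_x}.\tag{4.13}$$

*Step 2: moving to a neighbour.* Fix a central $d$. Let $R_N$ be the law of $(Y_y,y\in O\setminus x)$ under $\xi^N$. Then $R_d=\mathbb ER_N$ and $R_{d+1}=\mathbb ER_{N^+}$.

For $z\in O\setminus x$, define $\Lambda_z^b$ and $J_z$ by (4.7) for the edge $xz$ at the vertex $z$, under the pinning $\xi$. They do not depend on $N$. Put $\tilde\Lambda_z^b=\Lambda_z^b/(1-w_{xz}J_z)$. For $z\notin O$, put $\tilde\Lambda_z^b=1$ and $J_z=0$.

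We pass from $R_d$ to $R_{d+1}$ through the measures
$$R'=\mathbb E[\tilde\Lambda^1_{z^*}R_N],\qquad R''=\mathbb E[\tilde\Lambda^0_{z^*}R_{N^+}].$$
If $z^*\notin O$, then $R_N=R_{N^+}$. So (F1) and (4.8) give
$$H^2(R',R'')\le2\,\mathbb E\big[\mathbf 1(z^*\in O)\,\mathcal D(O\setminus x,\xi^N,x,z^*)\big].$$

Next, $R'=\mathbb E[F_NR_N]$, where $F_N=\sum_z\alpha_z(N)\tilde\Lambda_z^1(Y_z)$. Only $z\notin N$ contribute, so $F_N$ has mean one under $R_N$, by (4.9). Convexity, (F3), (4.9) and (4.10) give
$$H^2(R_d,R')\le\mathbb E\operatorname{Var}_{R_N}F_N\le C\sum_z(1-p_{xz})J_z\,\mathbb E\alpha_z^2\le C\sum_z\frac{w_{xz}^2J_z}{\sigma_x^4}.$$
Conditioning on $N^+$ instead, the same argument gives
$$H^2(R_{d+1},R'')\le C\sum_zp_{xz}J_z\,\mathbb E\beta_z^2\le C\psi(d)\sum_z\frac{w_{xz}^2J_z}{\sigma_x^4}.$$
Now use the triangle inequality, (4.8), (4.12) and (4.13). ∎

Put $K_{xz}=\bar\eta_xw_{xz}/\sigma_x^2$. For a sequence $\Gamma=(x_0,\dots,x_i)$ of distinct vertices of $O$, let
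$$K(\Gamma)=\prod_{h=1}^iK_{x_{h-1}x_h},\qquad\Theta^\xi(\Gamma)=\prod_{y\in\Gamma}\Theta_y^{\xi_y},$$
$$e_j(\Gamma)=\epsilon_n+2\cdot\mathbf 1(i=j)+\mathbf 1(i\ge1)\,K_{x_ix_{i-1}}/\sigma_{x_{i-1}}^2 .$$
There is a constant $C_0$ such that, whenever $|U|+j\le k+1$,
$$\mathcal D(O,\xi,u,x)\le\sum_{i=0}^jC_0^i\sum_{\Gamma=(x_0,\dots,x_i),\ x_0=x}K(\Gamma)\,\Theta^\xi(\Gamma)\,e_j(\Gamma).\tag{4.14}$$
For $j=0$ this follows from $\mathcal D\le2$. For the induction step, insert the bound for $j-1$ into Proposition 4.4. We have $\Theta^{\xi^N}(\Gamma)=\Theta^\xi(\Gamma)\prod_{y\in\Gamma\cap N}\Theta_y$. By (4.11), prefixing $x$ to a path starting at $z$ therefore costs a factor at most $CK_{xz}\Theta_x^{\xi_x}$, uniformly in $d$. The first sum in the proposition supplies the last term of $e_j$ for $i=1$. This proves (4.14).

### 4.3 An Explicit Approximating Law

Put $\kappa=\lambda+1/\ell$, and assume in this subsection that $\kappa\le\kappa_0$, a sufficiently small constant. Let $\omega=(\log(1/\kappa))^{-1/2}$, and define the matrices
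$$\Pi_{yz}=w_{yz}/\sigma_y^2,\qquad\bar K_{yz}=\Pi_{yz}\bar\eta_z,\qquad\hat K_{yz}=\Pi_{yz}(\eta_z+\kappa).$$
The matrix $\hat K$ is irreducible, and is similar to $\big(\sqrt{(\eta_y+\kappa)(\eta_z+\kappa)}\,\rho_{yz}\big)$. Its Perron eigenvalue is thus at most $\lambda+2\sqrt\kappa+\kappa\le4\sqrt\kappa$. Relabel the vertices so that its positive right eigenvector $\phi$ is non-decreasing. Then
$$\sum_{v>y}(\hat K^i)_{yv}\le(\hat K^i\phi)_y/\phi_y\le(4\sqrt\kappa)^i.\tag{4.15}$$

Fix $v$. For $x<v$, let $s_x,\Lambda_x^b,J_x$ be as in (4.7) for the edge $vx$ at the vertex $x$, without pinning. Given values $\mathbf y$ of $Y_{<v}=(Y_x,x<v)$, put
$$r_x(\mathbf y)=\mathbb P(X_{vx}=1\mid Y_x=y_x)=p_{vx}+\delta_x,\qquad\delta_x=w_{vx}s_x(y_x)\qquad(x<v),$$
and $r_x(\mathbf y)=p_{vx}$ for $x>v$. Let $\nu_{\mathbf y}$ be the product law of the edges at $v$ with these means, and let $P_v^*(\cdot\mid\mathbf y)$ be the law of $Y_v$ under $\nu_{\mathbf y}$. These conditional laws define a law $P^*$.

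**Lemma 4.5.** *Under $P$ and under $Q$, the family with means $r_x(Y_{<v})$ is close to $v$, except with negligible probability.*

**Proof.** By (4.2),
$$|s_x(Y_x)|\le C\ell^2/\sigma_x+2n^{100}\,\mathbb P(D_x\text{ is not central}\mid Y_x).$$
By Markov's inequality, $|s_x(Y_x)|\le C\ell^2/\sigma_x$ except with negligible probability. In that case $|\delta_x|\le C\ell^{-8}$ and $1-r_x=(1-p_{vx})(1-p_{vx}s_x)>0$.

The $\delta_x$ are centred, and $\sum_x\mathbb E\delta_x^2\le C\ell^{-10}\sigma_v^2$ by (4.1) and (4.8). Truncate each summand on its exceptional event, and apply Bernstein's inequality in the form (F3) to $\sum\delta_x$ and to $\sum((1-2p_{vx})\delta_x-\delta_x^2)$. These sums are the changes in the mean and in the variance. Each is within $\ell^{-4}\sigma_v$ of its expectation, except with negligible probability. ∎

**Proposition 4.6.** $H^2(P,P^*)\le C\omega\Delta+O(n^{-8})$.

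**Proof.** Let $\bar{\mathcal D}(v,x)$ be the average of $\mathcal D(\{1,\dots,v-1\},\xi,v,x)$, where $U=\{v\}$ and the edges at $v$ other than $vx$ have their original law. Put $\omega_v=1$ if $\eta_v>\kappa^{1/4}$, and $\omega_v=\omega$ otherwise. We first show that
$$\mathbb E_PH^2(P_v,P_v^*)\le C\omega_v\sum_{x<v}w_{vx}\bar{\mathcal D}(v,x)+\epsilon_n.\tag{4.16}$$

Let $N$ be the neighbourhood of $v$, and $R_N$ the law of $Y_{<v}$ given $N$. Then
$$\mathbb P(N,\mathbf y)=\nu_{\mathbf y}(N)\,g_{\mathbf y}(N)^2,\qquad g_{\mathbf y}(N)^2=R_N(\mathbf y)\Big/\prod_{x<v}\Lambda_x^{N_x}(y_x).$$
If the denominator vanishes, so do $R_N(\mathbf y)$ and $\nu_{\mathbf y}(N)$, and we set $g_{\mathbf y}(N)=0$. Let $\nabla_x$ be the difference operator in the coordinate $N_x$, and put
$$\mathcal I_{\mathbf y}=\sum_xr_x(1-r_x)\,\nu_{\mathbf y}[(\nabla_xg_{\mathbf y})^2].$$
The terms with $x>v$ vanish. For $x<v$ we have $r_x(1-r_x)=w_{vx}\Lambda_x^0\Lambda_x^1$, and substitution gives
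$$\sum_{\mathbf y}\mathcal I_{\mathbf y}\le\sum_{x<v}w_{vx}\bar{\mathcal D}(v,x).\tag{4.17}$$

Let $f=g_{\mathbf y}-\sqrt{P(\mathbf y)}$, and note that $P(\mathbf y)=\nu_{\mathbf y}[g_{\mathbf y}^2]$. By (F1) and the Efron–Stein inequality,
$$P(\mathbf y)H^2(P_v,P_v^*)\le\nu_{\mathbf y}[f^2]\le2\operatorname{Var}_{\nu_{\mathbf y}}g_{\mathbf y}\le2\mathcal I_{\mathbf y}.\tag{4.18}$$
This proves (4.16) when $\omega_v=1$.

Suppose now that $\eta_v\le\kappa^{1/4}$. Then $t(M_v)\ge c/\omega$ by (4.6), and this is large when $\kappa_0$ is small. By Lemma 4.5 we need only consider $\mathbf y$ for which $\nu_{\mathbf y}$ is close to $v$. The event $A=\{|N|\ge M_v\}$ then has $\nu_{\mathbf y}(A)\le1/2$.

The values of $Y_v$ on $A$ contribute at most $\nu_{\mathbf y}[f^2;A]$ to the left side of (4.18). The remaining value contributes at most $8\nu_{\mathbf y}[f^2;A]$, because
$$(\sqrt{1-a}-\sqrt{1-b})^2\le8(\sqrt a-\sqrt b)^2\qquad(0\le a\le1,\ 0\le b\le\tfrac12).$$

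Put $\mu'=\sum r_x$ and $\varphi=\min(1,(|N|-\mu')_+/\sigma_v)$. At every $N$,
$$|\nabla_x(\varphi f^2)|\le2|f||\nabla_xf|+(\nabla_xf)^2+f^2/\sigma_v.$$
By the Cauchy–Schwarz inequality and (4.18),
$$(t(M_v)-1)\sigma_v\,\nu_{\mathbf y}[f^2;A]\le\nu_{\mathbf y}[(|N|-\mu')\varphi f^2]=\sum_xr_x(1-r_x)\,\nu_{\mathbf y}[\nabla_x(\varphi f^2)]\le C\sigma_v\mathcal I_{\mathbf y}.$$
Together with (4.17), this proves (4.16) in the second case.

We now sum (4.16) over $v$, using (4.14) with $j=k$. The average of $\Theta^\xi(\Gamma)$ is at most $(1+C\ell^{-8})^{k+1}\le2$. Reversing a path with last vertex $x_m=y$ gives
$$w_{vx_0}K(x_0,\dots,x_m)=\sigma_y^2\,\bar K_{x_mx_{m-1}}\cdots\bar K_{x_1x_0}\Pi_{x_0v},$$
and $y<v$ for every path that occurs. Put
$$\Omega_m=\max_y\sum_{v>y}(\bar K^m\Pi)_{yv}\,\omega_v.$$
Treat the three terms of $e_k$ separately, taking $m=i-1$ for the last one. With (F2), this gives
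$$H^2(P,P^*)\le C\Big(\epsilon_n+\sum_{y,z}K_{yz}K_{zy}\Big)\sum_{m=0}^{k}C_0^{m+1}\Omega_m+Cn^2C_0^k\Omega_k+\epsilon_n.$$
Here $\sum_{y,z}K_{yz}K_{zy}=2\Delta+O(n^{-8})$.

Since $\bar K\le\hat K$ and $\Pi_{xv}=\hat K_{xv}/(\eta_v+\kappa)$, (4.15) gives $\Omega_m\le(4\sqrt\kappa)^{m+1}/\kappa$. For $m=0,1$, separating the two values of $\omega_v$ gives
$$\Omega_m\le2\omega+(4\sqrt\kappa)^{m+1}\kappa^{-1/4}.$$
If $\kappa_0$ is small, it follows that $\sum_mC_0^{m+1}\Omega_m\le C\omega$ and $C_0^k\Omega_k\le\ell e^{-k}\le\ell n^{-20}$. ∎

It remains to compare $P^*$ with $Q$, and here we can work with independent $Y_v$. Put
$$L_v=\frac{P_v^*(Y_v\mid Y_{<v})}{Q_v(Y_v)},\qquad U_v=\sqrt{L_v}-1,\qquad\bar\zeta_v=\sum_{x<v}\rho_{xv}\zeta_x,\qquad T_v=\zeta_v\bar\zeta_v.$$
Under $Q$ the $T_v$ are martingale differences, $\sum_v\mathbb ET_v^2=\Delta$, and $|T_v|\le n^C$. The argument of Lemma 4.5 shows that, except with negligible probability,
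$$|\zeta_v|\le C\ell^2,\qquad|\bar\zeta_v|\le\ell^{-4},\qquad|T_v|\le C\ell^{-2}.\tag{4.19}$$

**Proposition 4.7.** $\sum_v\mathbb E_Q(U_v-T_v/2)^2\le C\ell^{-4}\Delta+O(n^{-8})$.

**Proof.** Realise $Q$ by independent degrees $D_x$. Fix $v$ and put
$$W=\sum_{x<v}\delta_x/\sigma_v,\qquad\varrho=\sum_{x<v}\rho_{xv}^2\bar\eta_x.$$
Then $\mathbb EW^2\le C\varrho\le C\ell^{-10}$. Define
$$\Psi(d)=\frac{\nu_{Y_{<v}}(|N|=d)}{\mathbb P(D_v=d)},\qquad G(d)=\Psi(d)-1-t(d)W,$$
so that $L_v=1+\zeta_vW+\mathbb E[G(D_v)\mid Y_{\le v}]$.

The function $\Psi(d)$ is affine in each of the independent centred variables $\delta_x$, a property also exploited in [14]. Hence $\mathbb EG(d)=0$, and the Efron–Stein inequality gives
$$\mathbb EG(d)^2\le\sum_x\mathbb E\delta_x^2\ \mathbb E(\partial_xG(d))^2,$$
where $\partial_x$ is the derivative in $\delta_x$.

Call $d$ *rare* if $\mathbb P(D_v=d)<n^{-100}$. If $d$ is not rare, then it is central and $|\partial_xG(d)|\le n^C$. When $\nu_{Y_{<v}}$ is close to $v$, we have $\partial_x\Psi(d)=\Psi(d)\hat s_x(d)$, with $\hat s_x$ computed for that family. So (4.2) gives
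$$\sigma_v|\partial_xG(d)|\le C(1+|t|)\big(|\Psi(d)-1|+\ell^{-2}\big).$$
With Lemma 4.5, this yields
$$\mathbb EG(d)^2\le C\varrho(1+t^2)\big(\mathbb EG(d)^2+t^2\varrho+\ell^{-4}\big)+\epsilon_n.$$
Since $\varrho(1+t^2)\le C\ell^{-6}$, we conclude that $\mathbb EG(d)^2\le C\ell^{-4}\varrho(1+t^2)+\epsilon_n$.

Write $G(D_v)=G_1+G_2$, where $G_2=G(D_v)\mathbf 1(D_v\text{ is rare})$. Since $\mathbb E\Psi(d)=1$, we have $\mathbb E|G_2|\le Cn^{-98}$. Also $\mathbb E[G_1\mid Y_{<v}]=-\mathbb E[G_2\mid Y_{<v}]$. Apply (4.5) to $G_1$ conditionally on $Y_{<v}$, and average. By Lemma 4.2,
$$\mathbb E\big(\mathbb E[G_1\mid Y_{\le v}]-\mathbb E[G_1\mid Y_{<v}]\big)^2\le C\ell^{-4}\bar\eta_v\varrho+\epsilon_n.$$

Next, $W-\bar\zeta_v=\sum_x\rho_{xv}(\sigma_xs_x-\zeta_x)$. By (4.2) and Lemma 4.2, $\sigma_xs_x-\zeta_x$ is centred with variance at most $C\ell^{-4}\bar\eta_x$. Finally, (4.19) gives $\mathbb ET_v^4\le C\ell^{-4}\bar\eta_v\varrho+\epsilon_n$. Together these estimates show that
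$$L_v=(1+T_v/2)^2+E_1+E_2,\qquad\mathbb EE_1^2\le C\ell^{-4}\bar\eta_v\varrho+\epsilon_n,\qquad\mathbb E|E_2|\le Cn^{-98}.$$

On $\{|T_v|\le1\}$,
$$(U_v-T_v/2)^2\le\min\{|E_1+E_2|,\ 4(E_1+E_2)^2\}\le16E_1^2+2|E_2|.$$
On the complement, which has negligible probability, $(U_v-T_v/2)^2\le n^C+2|E_1|+2|E_2|$. Taking expectations and summing over $v$ proves the claim. ∎

### 4.4 Proofs of the Main Results

When $\kappa\le\kappa_0$, let $L=\prod_vL_v=dP^*/dQ$ and put
$$\mathcal V=\sum_v\mathbb E_Q[U_v^2\mid Y_{<v}],\qquad\mathcal V_0=\sum_v\mathbb E_Q[T_v^2\mid Y_{<v}]=\sum_{x,z}A_{xz}\zeta_x\zeta_z,$$
where $A_{xz}=\sum_{v>\max(x,z)}\eta_v\rho_{xv}\rho_{zv}$. We have $\mathbb E_Q\mathcal V_0=\Delta$, $A_{xx}\le C\ell^{-10}$ and $\sqrt{\eta_x\eta_z}A_{xz}\le(B^2)_{xz}$. Hence, using (4.19),
$$\operatorname{Var}_Q\mathcal V_0\le\sum_xA_{xx}^2\mathbb E\zeta_x^4+2\operatorname{tr}B^4\le C(\ell^{-6}+\lambda^2)\Delta+\epsilon_n.\tag{4.20}$$
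For bounded $\Delta$, Proposition 4.7 and the Cauchy–Schwarz inequality give
$$\mathbb E_Q|\mathcal V-\mathcal V_0/4|\le C\ell^{-2}\Delta+O(n^{-4}).\tag{4.21}$$
Since $\mathbb E_Q[L_v\mid Y_{<v}]=1$, we also have
$$\mathbb E_Q[U_v\mid Y_{<v}]=-\tfrac12\mathbb E_Q[U_v^2\mid Y_{<v}].\tag{4.22}$$

**Proof of the inequalities in Theorem 3.1.** Suppose first that $\Delta\le\Delta_0$, a small constant. Then $\kappa\le\kappa_0$ by (3.1). By (F2) and (4.21),
$$H^2(Q,P^*)\le C\,\mathbb E_Q\mathcal V\le C\Delta+O(n^{-4}).$$
With Proposition 4.6, this gives the upper bound.

By (4.22) and successive conditioning, $\mathbb E_Q[\sqrt L\,e^{\mathcal V/2}]\le1$. Write $h=H(Q,P^*)$ and $m=\mathbb E_Q\min(\mathcal V,1)$. Then
$$h^2=2(1-\mathbb E_Q\sqrt L)\ge\mathbb E_Q[\sqrt L\min(\mathcal V,1)]\ge m-h\sqrt m,$$
so $h^2\ge m/3$. Since $\min(a,1)\ge a-a^2$, (4.20) and (4.21) give $m\ge\Delta/5-O(n^{-4})$. Decrease $\Delta_0$ so that $\omega$ is small. Then
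$$H^2(P,Q)\ge\tfrac12h^2-H^2(P,P^*)\ge\Delta/40-O(n^{-4}).$$

If $\Delta>\Delta_0$, the upper bound is trivial. For the lower bound, hide vertices one at a time. By (4.1) each step lowers $\Delta$ by at most $C\ell^{-10}$, so we reach a value in $[\Delta_0/2,\Delta_0]$. Hiding vertices cannot increase $H(P,Q)$, so the lower bound follows from the first case. ∎

**Proof of Theorem 3.4 and of the last claim of Theorem 3.1.** By Lemma 4.2 and (3.1), $\max_v\pi_v\to0$ implies $\lambda\to0$. We may pass to a subsequence along which $\Delta\to\Delta_\infty\in[0,\infty]$.

Suppose that $\lambda\to0$ and $\Delta_\infty<\infty$. Then $H(P,P^*)\to0$ by Proposition 4.6. Under $Q$, $\mathcal V_0\to\Delta_\infty$ in probability by (4.20), and $\sum_v\mathbb ET_v^4\to0$ by (4.19). Hence $\sum T_v^2\to\Delta_\infty$ in probability, and the martingale central limit theorem gives $\sum T_v\Rightarrow\mathcal N(0,\Delta_\infty)$.

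By Proposition 4.7, $\max|U_v|\to0$ and $\sum U_v^2\to\Delta_\infty/4$ in probability. The same proposition, with (4.22) and the orthogonality of martingale differences, gives
$$\sum U_v=\tfrac12\sum T_v-\tfrac12\mathcal V+o_Q(1).$$
Using (4.21), we obtain
$$\log L=2\sum\log(1+U_v)=\sum T_v-\Delta_\infty/2+o_Q(1).$$
The function $(1-e^x)_+$ is bounded and continuous, so
$$d_{TV}(P^*,Q)=\mathbb E_Q(1-L)_+\to2\Phi(\sqrt{\Delta_\infty}/2)-1.$$

Suppose next that $\Delta\to\infty$, with no condition on $\lambda$. Fix $a>0$. Keep each vertex independently with probability $\vartheta=\sqrt{a/\Delta}$, and hide the others. Denote the resulting quantities by $\Delta'$, $B'$ and $\lambda'$. With $b_v=\sum_uB_{uv}^2\le C\ell^{-10}$, we have $\mathbb E\Delta'=a$ and
$$\operatorname{Var}\Delta'\le2\vartheta^2\sum_vb_v^2\le Ca\ell^{-10},$$
$$\mathbb E\operatorname{tr}B'^4\le\vartheta^4\operatorname{tr}B^4+2\vartheta^2\sum_vb_v^2\le2a^2/\Delta+Ca\ell^{-10}.$$
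So the hidden sets can be chosen with $\Delta'\to a$ and $\lambda'\to0$. The case already proved gives $\liminf d_{TV}(P,Q)\ge2\Phi(\sqrt a/2)-1$. Now let $a\to\infty$. ∎

**Proof of Corollary 3.6.** By (4.1) and Lemma 4.2,
$$\Delta\le C\ell^{-10}\sum_v\eta_v^2\le C\ell^{-2}b+\epsilon_n.$$
Under $Q$, coupling each vertex separately shows that $\Xi_M$ is within distance $b$ of $\mathrm{Po}_M$. Theorem 3.1 then gives the upper bound.

The process $\Xi_M$ has at most one point at each vertex. Under $\mathrm{Po}_M$ this event has probability $\prod_ve^{-\pi_v}(1+\pi_v)\le e^{-b/4}$, which gives the lower bound. ∎

**Proof of Corollary 3.7.** Condition (A) holds, and $\rho_{uv}=1/r$ on the edges of the host. So $\Delta=n\eta^2/(2r)$, where $\eta$ is the common value of the $\eta_v$.

Put $\pi=m/n$ and $t=t(M)$. Then $t\to\infty$ and $t=O(\sqrt\ell)=o(\sigma)$, so binomial moderate deviations give $\log(1/\pi)\sim t^2/2$. By (4.2) and log-concavity, $\theta(d)\ge1+t/(2\sigma)$ for $d\ge M$. Given $D_v\ge M$, the overshoot $Z_v-t$ is therefore $O(1/t)$ in $L^2$. Hence
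$$\eta=\mathbb E[Z_v^2;D_v\ge M]+\frac{\mathbb E[Z_v;D_v\ge M]^2}{1-\pi}\sim\pi t^2\sim2\pi\log(1/\pi),$$
and Theorem 3.4 applies. ∎

**Proof of Corollary 3.8.** Here constants depend on $\tau$. We have $a\asymp n$ and $\sigma_v^2\asymp a_v$, the lower bound coming from the vertices $u\ge n/2$. Also $p_{uv}\le\sqrt{p_{uv}}\le\sqrt{a_va_1/a}$, so (A) holds. Since $\rho_{uv}^2\le Ca_ua_v/a^2$,
$$\Delta\le C\Big(\sum_v\eta_va_v/a\Big)^2.$$

Suppose that $M\to\infty$. For each $\varepsilon>0$, $\eta_v\to0$ uniformly over $v\ge\varepsilon n$. The other vertices carry a fraction $O(\varepsilon^{(\tau-2)/(\tau-1)})$ of $a$. Hence $\Delta\to0$.

If $M$ is bounded along a subsequence, then (4.6) gives $\eta_v\ge c$ there. Since $\rho_{uv}\ge c/n$ for distinct $u,v\ge n/2$, we get $\Delta\ge c$. Theorem 3.1 completes the proof. ∎
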